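# Spectrum-independent tests of the doubly charged higgsino in the supersymmetric left-right model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tests of the doubly charged higgsino $\tilde\Delta^{\pm\pm}$ in $e^+e^-$ collisions are derived at tree level without choosing a benchmark spectrum. The pair production cross section is bounded from below for all triplet Yukawa couplings, slepton masses and $Z_2$ masses. In slepton pair production with transversely polarized beams, the azimuthal moments of the decay electron obey inequalities that no set of neutralinos can violate. A virtual $\tilde\Delta$ of any mass and any non-zero coupling violates them at an explicit finite order. Finitely many moments determine its mass and the modulus of its coupling uniquely.

## 1. Introduction

The Standard Model explains neither neutrino masses nor the origin of parity violation. Models based on $SU(2)_L\times SU(2)_R\times U(1)_{B-L}$ address both questions, with a Higgs triplet driving the see-saw mechanism. When supersymmetry is added to protect the scalar masses, the triplet brings with it a doubly charged higgsino $\tilde\Delta$.

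Huitu, Maalampi and Raidal [1,2] found, for selected parameter values, that $\tilde\Delta$ is produced at the pb level in a linear collider. They also found that its $u$-channel exchange gives a backward peak in selectron pair production. Raidal and Zerwas [3] gave the polarized higgsino pair cross sections analytically, and showed that selectron exchange interferes destructively in one helicity channel and is absent in the other. Single production and hadron collider signals were studied in [4].

These results leave two questions open. One is how small the pair production rate can become. The other is whether a higgsino too heavy to be produced can be distinguished from an unknown neutralino sector. As we shall see, a backward excess is not enough, because the minimal supersymmetric Standard Model (MSSM) can also give one. Here we answer both questions. The results are Eqs. (6), (12), (15) and (17), together with the uniqueness statement that follows the proof of (17). To our knowledge they are new.

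Several ingredients come from earlier work. The MSSM selectron amplitude and its use in measuring neutralino properties are standard [5]. The transverse polarization formalism is given in [6], and beam polarization was applied early to superpartner production in [7]. Rizzo [8] used Legendre moments of azimuthal asymmetries to identify graviton exchange. Fuks et al. [9] used positivity to infer heavy states from four-electron operators. The weights used for the higher moments come from multipoint Padé approximation [10].

## 2. The supersymmetric left-right model

We use the $R$-parity conserving model of [1]. Its superpotential contains

$$W\supset h_\Delta\,\hat L_R^T i\tau_2\hat\Delta\hat L_R+\mu_2\,{\rm Tr}(\hat\Delta\hat\delta),$$

so $\tilde\Delta$ is an unmixed Dirac fermion of mass $M=|\mu_2|$. Let $\tilde e$ be a right-slepton mass eigenstate of mass $m$. Its couplings to the electron are

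$$\mathcal L=-\sum_i y_i\,\tilde e^*\,\overline{\tilde\chi^0_i}P_Re-2h\,\tilde e\,\overline{\tilde\Delta^{--}}P_Re+{\rm h.c.}\tag{1}$$

Without flavour mixing, $h=(h_\Delta)_{ee}$. The model has nine neutralinos, but we allow any number, with arbitrary masses $m_i$, mixings and phases. Unitarity of the mixing matrices gives

$$\sum_i|y_i|^2\le\tfrac12\,(g_R^2+g_{B-L}^2),\tag{2}$$

where $g_R^{-2}+g_{B-L}^{-2}=g'^{-2}$. Equality holds when sleptons of different flavours do not mix.

We work at tree level, with narrow sleptons and without gauge boson widths. We neglect the electron mass, its bidoublet Yukawa couplings, left-right slepton mixing and $Z$–$Z_2$ mixing.

The $Z_2$ boson couples to $g'(T_{3R}-\rho Y)/\sqrt{\rho(1-\rho)}$, where $\rho=g'^2/g_R^2$ and $Y=Q-T_{3L}$. The $s$-channel exchanges between a left- or right-handed electron and a particle with the charges of $e_R$ therefore add up to $e^2q_{L,R}/s$, with

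$$q_L=1-\tfrac12(1-t_W^2)D_Z+\rho\zeta,\qquad q_R=1+t_W^2D_Z-(1-2\rho)\zeta .\tag{3}$$

Here $t_W=\tan\theta_W$, $D_V=s/(s-m_V^2)$ and $\zeta=-(1-2\rho)D_{Z_2}/[4\rho(1-\rho)\cos^2\theta_W]$. The $Z_2$ drops out of the combination

$$\bar q\equiv(1-2\rho)q_L+\rho q_R=1-\rho+\tfrac12(2\rho+t_W^2-1)D_Z.\tag{4}$$

For numerical values we take $\alpha=1/128$, $\sin^2\theta_W=0.231$ and $g_R=g_L$, so that $\rho=t_W^2$. All numbers below are evaluations of closed formulas.

## 3. Tests of the model in a linear collider

Of the four reactions considered in [1], the one in $\gamma\gamma$ collisions depends only on $M$. The rates in $e^-e^-$ and $e^-\gamma$ collisions vanish with the triplet Yukawa coupling, so they have no lower bound. We therefore concentrate on $e^+e^-$ collisions.

**Reaction $e^+e^-\to\tilde\Delta^{++}\tilde\Delta^{--}$**

The gauge couplings of $\tilde\Delta^{--}$ are vector-like and twice those of $e_R$. After a Fierz transformation of the slepton exchange graphs, the amplitude has the form used in [3],

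$$\frac{e^2}{s}\sum_{A,B=L,R}C_{AB}\,[\bar v_e\gamma_\mu P_Au_e]\,[\bar u_\Delta\gamma^\mu P_Bv_\Delta].$$

With $\tilde\Delta^{--}$ as the particle, the charges are

$$C_{LL}=C_{LR}=2q_L,\quad C_{RR}=2q_R,\quad C_{RL}=2q_R-\sum_a\frac{2|h_a|^2}{e^2}\frac{s}{m_a^2-t},\tag{5}$$

where $a$ runs over the right-sleptons. (The photon term is 2 because of the double charge. Eq. (22) of the preprint of [3] shows 1 in its place.)

We show that, for all $h_a$, $m_a$ and $m_{Z_2}$, the unpolarized cross section satisfies

$$\boxed{\;\sigma\ \ge\ \frac{4\pi\alpha^2\beta_\Delta}{3s}\,\bar q^{\,2}\left[\frac{(1-2\rho)^2}{3-\beta_\Delta^2}+\frac{\rho^2}{\beta_\Delta^2}\right]^{-1},\qquad\beta_\Delta^2=1-\frac{4M^2}{s}.\;}\tag{6}$$

Let $x$ be the cosine of the production angle. For $e^-_Re^+_L$ collisions, $d\sigma/dx$ equals $\pi\alpha^2\beta_\Delta/2s$ times

$$C_{RR}^2(1+\beta_\Delta x)^2+C_{RL}^2(1-\beta_\Delta x)^2+2(1-\beta_\Delta^2)C_{RR}C_{RL}.$$

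Completing the square in $C_{RL}$ shows that this expression is at least

$$C_{RR}^2\left[(1+\beta_\Delta x)^2-\frac{(1-\beta_\Delta^2)^2}{(1-\beta_\Delta x)^2}\right],$$

whose integral over $x$ is $\frac83\beta_\Delta^2C_{RR}^2$. For $e^-_Le^+_R$ the corresponding integral is exactly $\frac83(3-\beta_\Delta^2)C_{LL}^2$. Averaging over spins gives

$$\sigma\ge\frac{4\pi\alpha^2\beta_\Delta}{3s}\left[(3-\beta_\Delta^2)q_L^2+\beta_\Delta^2q_R^2\right].$$

The Cauchy–Schwarz inequality applied to (4) now yields (6).

At $\sqrt s=1$ TeV the bound is 161, 81 and 34 fb for $M=300$, 400 and 450 GeV. For comparison, take $M=300$ GeV and a decoupled $Z_2$. The Yukawa-independent helicity channel noted in [3] then guarantees only 79 fb. A heavy selectron giving the constant value $C_{RL}=-(1-\beta_\Delta^2)C_{RR}/(1+\beta_\Delta^2/3)$ leads to 191 fb. At this mass, therefore, no bound of the same generality can exceed (6) by more than 20%.

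**Slepton pair production**

Consider $e^-(p_-)e^+(p_+)\to\tilde e^-(k_-)\tilde e^+(k_+)$. Let $\beta^2=1-4m^2/s$, and let $x=\cos\theta$ now refer to the angle between $e^-$ and $\tilde e^-$. With $J^\mu=\bar v\gamma^\mu P_Ru$, the vertices (1) give

$$\mathcal M_R=\frac{2e^2q_R}{s}\,J\cdot k_-+\sum_i\frac{|y_i|^2\,J\cdot k_-}{t-m_i^2}+\frac{4|h|^2\,J\cdot k_+}{u-M^2}.$$

The last term contains $k_+$ because the electron turns into $\tilde\Delta^{--}$ by emitting $\tilde e^+$. Current conservation gives $J\cdot k_+=-J\cdot k_-$. Hence $\mathcal M_R=(2e^2/s)\,J\cdot k_-\,F_R$, where

$$F_R=q_R+f(x),\qquad f(x)=\sum_i\frac{r_i}{x-a_i}+\frac{r}{x+b}.\tag{7}$$

The poles and residues are given by

$$a_i=\frac{1+\beta^2+4m_i^2/s}{2\beta},\quad b=\frac{1+\beta^2+4M^2/s}{2\beta},\quad r_i=\frac{|y_i|^2}{e^2\beta},\quad r=\frac{4|h|^2}{e^2\beta}.\tag{8}$$

All residues are non-negative, and $a_i,b>1$. By (2),

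$$\sum_ir_i\le r_0\equiv\frac{g_R^2+g_{B-L}^2}{2e^2\beta}.\tag{9}$$

For a left-handed electron only the $s$-channel contributes, so $F_L=q_L$.

Equation (7) shows why a backward excess does not identify $\tilde\Delta$. In the MSSM with a pure bino of mass $M_1\ge\sqrt s>m_Z$,

$$F_R=1+t_W^2D_Z-\frac{(1+t_W^2)\,s}{M_1^2-t}$$

is positive and decreasing in $x$. The distribution $(1-x^2)F_R^2$ then favours the backward hemisphere with no doubly charged particle present.

With longitudinal polarization the rate is quadratic in $f$. Transverse polarization gives a linear term. Take antiparallel transverse polarizations whose degrees have the product $\mathcal P$, and measure the azimuth $\phi$ from their axis. In the subspace $J_z=\pm1$ the spin density matrix has diagonal entries $1/4$ and off-diagonal entries $-\mathcal P/4$. The two amplitudes are proportional to $-F_R\sin\theta\,e^{i\phi}$ and $F_L\sin\theta\,e^{-i\phi}$. Thus

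$$\frac{d\sigma}{d\Omega}=\frac{\alpha^2\beta^3}{16s}\sin^2\theta\left[F_R^2+q_L^2+2\mathcal P\,q_LF_R\cos2\phi\right].\tag{10}$$

Pairs of unlike sleptons, such as $\tilde e_R^-\tilde e_L^+$, come from a single helicity combination and add nothing to the $\cos2\phi$ term. We assume that $q_L\ne0$ and that pairs of other slepton species are absent or have been subtracted. The charges $q_{L,R}$ also govern muon pair production, and we treat them as known.

**Moments of the decay electron**

The slepton direction need not be reconstructed. Let $B$ be the probability that an event contains an identified primary electron from $\tilde e^-\to e^-\tilde\chi^0_j$, with full angular acceptance. In terms of the laboratory angles of that electron, define

$$A_l=\int d\sigma\;\sin^2\theta_e\,P_l''(\cos\theta_e)\cos2\phi_e,\qquad l\ge2.$$

The weight in this integral is a spherical harmonic of degree $l$.

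A scalar decays isotropically. By aberration, the cosine $c$ of the laboratory angle between electron and slepton has the density $(1-\beta^2)/[2(1-\beta c)^2]$, whatever the neutralino mass. At fixed $c$, the addition theorem says that the harmonic averages to $P_l(c)$ times its value in the slepton direction. The decay therefore multiplies the $l$-th moment by

$$K_l=\langle P_l(c)\rangle=-(z^2-1)Q_l'(z)=l\,[Q_{l-1}(z)-zQ_l(z)],\qquad z=1/\beta.\tag{11}$$

Here $Q_l(z)=\frac12\int_{-1}^1P_l(c)\,dc/(z-c)$ is the Legendre function of the second kind. Its derivative is negative for $z>1$, so $K_l>0$.

Put $w=(1-x^2)^2$. All integrals over $x$ run from $-1$ to $1$. The polynomials $P_l''$ are orthogonal with weight $w$, and $\int wP_2''\,dx=16/5$. Equation (10) then gives

$$\boxed{\;A_l=\sigma_0K_l\left[\tfrac{16}{5}q_R\,\delta_{l2}+f_l\right],\qquad f_l=\int wP_l''f\,dx,\qquad\sigma_0=\frac{\pi\alpha^2\beta^3}{8s}\,\mathcal PBq_L.\;}\tag{12}$$

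Since $P_l''$ has degree $l-2$, the moments $A_2,\dots,A_{N+2}$ measure $\int wpf\,dx$ for every polynomial $p$ of degree at most $N$.

**A test with two moments**

For $z>1$ define

$$I(z)=\int\frac{w\,dx}{z-x}=(z^2-1)^2\ln\frac{z+1}{z-1}-2z^3+\frac{10}{3}z,\qquad X(z)=z-\frac{16}{15\,I(z)}.\tag{13}$$

Since $\int w\,dx=16/15$, $X(z)$ is the mean of $x$ with weight $w/(z-x)$. We need two properties of $X$.

First, the Cauchy–Schwarz inequality gives $I^2<-\frac{16}{15}I'$. So $X$ is strictly decreasing, starting from $X(1)=1/5$.

Second, $I=\int wz\,dx/(z^2-x^2)$, and the mean of $x^2$ with weight $w$ is $1/7$. Jensen's inequality gives $I\ge\frac{16}{15}z/(z^2-\frac17)$, which is equivalent to $X(z)\ge1/(7z)$.

Let $m_0$ be a lower bound on the neutralino masses. It may be the measured mass of the lightest neutralino, or simply zero. Let $a_0$ be the corresponding pole in (8), put $x_0=X(a_0)$, and define the observable

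$$S=\frac{5x_0f_2-f_3}{16}=\frac{15}{16}\int w\,(x_0-x)f\,dx.\tag{14}$$

For every neutralino sector obeying (2) and $m_i\ge m_0$,

$$\boxed{\;r\,\frac{x_0+X(b)}{b-X(b)}-\epsilon r_0\ \le\ S\ \le\ r\,\frac{x_0+X(b)}{b-X(b)},\qquad\epsilon=\frac{1-\sqrt{1-7x_0^2}}{2}<0.076.\;}\tag{15}$$

To prove this, insert (7) into (14) and use (13):

$$S=r\,\frac{x_0+X(b)}{b-X(b)}-\sum_ir_i\,\frac{x_0-X(a_i)}{a_i-X(a_i)}.$$

Each fraction in the sum is non-negative because $X$ decreases. This gives the upper bound.

For $a>x_0$ the fraction $(x_0-X)/(a-X)$ decreases with $X$. Therefore

$$\frac{x_0-X(a)}{a-X(a)}\le\frac{7ax_0-1}{7a^2-1}\le\epsilon .$$

The last step holds because $4\epsilon(1-\epsilon)=7x_0^2$ makes $7\epsilon a^2-7x_0a+1-\epsilon$ a perfect square. Together with (9), this gives the lower bound.

The upper bound does not use (2). Hence **$S\le0$ for neutralino exchange of any strength, and $S>0$ requires the $u$-channel graph.** The coefficient $x_0$ is optimal: with any smaller value in (14), a single neutralino of mass $m_0$ would give $S>0$.

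**Higher moments**

The neutralino term $\epsilon r_0$ in (15) can hide a weakly coupled or very heavy higgsino. More moments remove this limitation. For $N\ge1$ put

$$z_k=1+\frac{a_0-1}{\sin^2[\pi k/(N+1)]},\qquad\Pi(x)=\prod_{k=1}^N(z_k-x).$$

Let $p(x)=\prod_{k=1}^N(\xi_k-x)$ be the orthogonal polynomial of degree $N$ for the positive weight $w/\Pi$. Its zeros $\xi_k$ lie in $(-1,1)$, and it depends only on $N$ and $a_0$. Define

$$S_N=\int wpf\,dx,\qquad R_N(z)=\int\frac{wp\,dx}{x-z}.\tag{16}$$

By (12), $S_N$ is determined by $A_2,\dots,A_{N+2}$. For $N=1$ it equals $\frac{16}{15}S$.

We claim that $R_N(-b)>0$ and that, under the same conditions as in (15),

$$\boxed{\;|h|^2-\frac{g_R^2+g_{B-L}^2}{8\sinh^2[(N+1)\eta]}\ \le\ \frac{e^2\beta\,S_N}{4R_N(-b)}\ \le\ |h|^2,\qquad\sinh^2\eta=\frac{(1-\beta)^2+4m_0^2/s}{(1+\beta)^2+4M^2/s}.\;}\tag{17}$$

For the proof, note that $[\Pi(x)-\Pi(z)]/(x-z)$ and $[p(x)-p(z)]/(x-z)$ are polynomials of degree $N-1$ in $x$. Both are orthogonal to $p$ with weight $w/\Pi$. Using these two facts in turn gives the standard remainder formula [10]

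$$R_N(z)=\Pi(z)\int\frac{wp}{\Pi}\,\frac{dx}{x-z}=\frac{\Pi(z)}{p(z)}\int\frac{wp^2}{\Pi}\,\frac{dx}{x-z}.$$

Put $\tau=1/(z-1)$ and $\Phi(\tau)=1-T_{N+1}\big(1-2(a_0-1)\tau\big)$, where $T_n$ is the Chebyshev polynomial. Counted with multiplicity, the zeros of $\Phi$ are $\tau=0$ and the $N$ points $1/(z_k-1)$. It follows that $\Pi(z)=(1-z)^N\Phi(\tau)/(\lambda\tau)$, with $\lambda=\Phi'(0)>0$. Therefore

$$R_N(z)=-\frac{\Phi(\tau)}{\lambda}\,\prod_{k=1}^N\frac{z-1}{z-\xi_k}\int\frac{wp^2}{\Pi}\,\frac{z-1}{z-x}\,dx.\tag{18}$$

For $|\xi|\le1$, the factor $(z-1)/(z-\xi)$ lies in $(0,1]$ when $z>1$ and is at least 1 when $z<-1$. Write $H=(2/\lambda)\int wp^2\,dx/\Pi$.

For $z\ge a_0$ the argument of $T_{N+1}$ lies in $[-1,1]$, so $0\le\Phi\le2$. Equation (18) gives

$$-H\le R_N(a_i)\le0.$$

For $z=-b$ the argument is $1+2(a_0-1)/(b+1)=\cosh2\eta$, so $\Phi=-2\sinh^2[(N+1)\eta]$. Equation (18) gives

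$$R_N(-b)\ge H\sinh^2[(N+1)\eta].$$

Finally, $S_N=rR_N(-b)+\sum_ir_iR_N(a_i)$. Dividing by $R_N(-b)$ and using (8) and (9) proves (17).

Thus all $S_N$ are non-positive without $\tilde\Delta$. For any $M$ and any $h\ne0$, $S_N$ is positive as soon as

$$N+1>\frac1\eta\,{\rm arsinh}\sqrt{\frac{g_R^2+g_{B-L}^2}{8|h|^2}}.\tag{19}$$

The same $N$ works for all allowed neutralino sectors, and their relative contribution falls exponentially with $N$.

The mass and coupling can also be separated. *If there are at most $n$ distinct neutralino masses, then $A_2,\dots,A_{2n+3}$ determine $|h|$ uniquely, and also $M$ when $h\ne0$.*

Suppose that $f$ and $\hat f$, both of the form (7), give the same moments. Their difference is $G/\Lambda$, where $G$ is a real polynomial of degree at most $2n+1$ and the polynomial $\Lambda$ has no zero in $[-1,1]$. By (12), $\int wp\,G\,dx/\Lambda=0$ for every $p$ of degree at most $2n+1$. Choosing $p=G$ forces $G=0$. So $f$ is determined, and its only pole on the negative axis gives $b$ and $r$.

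For a single exchanged gaugino, four moments suffice. This statement concerns exact moments, and the high moments will be difficult to measure.

**Numerical example**

Take the values $\sqrt s=1$ TeV, $m=300$ GeV and $h=0.3$ used in [1], and let $m_0=200$ GeV. Then

$$\beta=0.8,\quad a_0=1.125,\quad x_0=0.1573,\quad\epsilon=0.0453,\quad r=4.584,\quad r_0=3.867.$$

Equation (15) gives the following ranges, which cover all allowed neutralino sectors.

| $M$ (GeV) | 300 | 600 | 900 | 1200 | no $\tilde\Delta$ |
|---|---|---|---|---|---|
| lower bound on $S$ | 1.02 | 0.41 | 0.14 | 0.01 | $-0.18$ |
| upper bound on $S$ | 1.20 | 0.59 | 0.31 | 0.19 | 0 |

Both bounds decrease with $M$. The sign of $S$ therefore separates the two hypotheses for all $M\le1.2$ TeV, which is 2.4 times the largest mass accessible in pair production.

The statistical error can also be bounded. Suppose that $\tilde e\to e\tilde\chi_1^0$ with $B=1$. The electron energy then fixes $c$ through $m^2-m_1^2=\sqrt s\,E_e(1-\beta c)$. Weighting each event by an extra factor $P_l(c)$ replaces $K_l$ in (12) by $\kappa_l=\langle P_l(c)^2\rangle$. Hence $S+x_0q_R=\int\omega\,d\sigma$, with

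$$\omega=\frac{15}{16\sigma_0}\sin^2\theta_e\cos2\phi_e\left[\frac{x_0P_2(c)}{\kappa_2}-\frac{\cos\theta_e\,P_3(c)}{\kappa_3}\right].$$

For an integrated luminosity $L$, the Poisson variance is $\int\omega^2d\sigma/L$. The azimuthal distribution contains only the harmonics 1 and $\cos2\phi_e$, so $\cos^22\phi_e$ averages to $1/2$. The triangle inequality and $\sin^2\theta_e|\cos\theta_e|\le2/(3\sqrt3)$ give

$$\delta S\le\frac{15}{16|\sigma_0|}\left[\frac{x_0}{\sqrt{\kappa_2}}+\frac{2}{3\sqrt{3\kappa_3}}\right]\sqrt{\frac{\sigma_{\tilde e\tilde e}}{2L}}.\tag{20}$$

Expanding $P_l^2$ in Legendre polynomials and using (11), we find

$$\kappa_2=\tfrac15+\tfrac27K_2+\tfrac{18}{35}K_4=0.365,\qquad\kappa_3=\tfrac17+\tfrac4{21}K_2+\tfrac{18}{77}K_4+\tfrac{100}{231}K_6=0.255.$$

Take $\mathcal P=0.8\times0.6$ and a decoupled $Z_2$, so that $\sigma_0=1.48$ fb. Since $F_R$ is a difference of two non-negative terms,

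$$F_R^2\le\Big(q_R+\frac{r}{b+x}\Big)^2+\frac{r_0^2}{(a_0-x)^2}.$$

For $M=600$ GeV, integration of (10) then gives $\sigma_{\tilde e\tilde e}<270$ fb. With $L=9\ {\rm ab}^{-1}$ we obtain $\delta S<0.08$. The expected value of $S$ is thus more than five statistical errors above zero, even for the least favourable neutralino sector. This estimate counts signal events only.

The masses in the example were chosen for comparison with [1] and have not been tested against present slepton searches. The table depends on the masses only through their ratios to $\sqrt s$. It therefore also applies to a heavier spectrum at a higher energy, with the required luminosity growing approximately as $s$.

## 4. Conclusions

The benchmark predictions of [1,2] for $e^+e^-$ collisions can be replaced by statements that hold across the parameter space. Above threshold, neither slepton nor $Z_2$ exchange can push the higgsino pair cross section below (6). Below threshold, provided that right-sleptons are produced, the azimuthal moments of the decay electron separate the higgsino from every neutralino sector. Two moments give the test (15). Higher moments reveal any non-zero coupling at any mass, and determine both.

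These results hold at tree level, and the slepton tests require both beams to be transversely polarized. An experimental reach would also have to include radiative corrections, beamstrahlung, acceptance and the $W^+W^-$ background, which we have not calculated.
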